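# Extended canonical algebras from a two-term Čech complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzing and de la Peña proved that the graded singularity category of the surface singularity attached to a weighted projective line of negative Euler characteristic has a tilting object whose endomorphism ring is an extended canonical algebra. We give a short proof from the definitions. All summands of our tilting object are truncations of one two-term complex, and all morphisms between them are multiplications by polynomials. The proof needs no sheaves and no semiorthogonal decomposition theorem, and it works over any field.

## 1. The theorem

Let $k$ be a field. Let $p_1,\dots,p_t$ be positive integers with
$$\chi=2-\sum_i(1-1/p_i)<0,$$
and let $\lambda_3,\dots,\lambda_t\in k$ be distinct and nonzero. Let $\mathbb L$ be the abelian group with generators $\vec x_1,\dots,\vec x_t$ and relations $p_1\vec x_1=\dots=p_t\vec x_t=:c$. Put $\omega=(t-2)c-\sum_i\vec x_i$ and
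$$S=k[x_1,\dots,x_t]/(x_i^{p_i}-x_2^{p_2}+\lambda_ix_1^{p_1}: i\ge3),\qquad R=\bigoplus_{n\ge0}S_{n\omega},$$
where $S$ is $\mathbb L$-graded by $\deg x_i=\vec x_i$. The singularity category of the $\mathbb Z$-graded ring $R$ is
$$\mathrm D^{\mathbb Z}_{\rm Sg}(R)=\mathrm D^b(\operatorname{mod}^{\mathbb Z}R)/\mathrm D^b(\operatorname{proj}^{\mathbb Z}R).$$
An object $X$ is *tilting* if $\operatorname{Hom}(X,X[n])=0$ for $n\ne0$, its summands generate the triangulated category, and $\operatorname{End}X$ has finite global dimension.

The *canonical algebra* $C$ is given by the quiver with vertex set
$$V=\{j\vec x_i: 1\le i\le t,\ 0\le j\le p_i\}\subset\mathbb L,$$
arrows $x_i\colon(j-1)\vec x_i\to j\vec x_i$, and the same relations as $S$. For $w\in V$, let $P_w=e_wC$ be the corresponding indecomposable projective module. The *extended canonical algebra*
$$C[P_w]=\begin{pmatrix}C&0\\P_w&k\end{pmatrix}$$
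has one more vertex $*$, one more arrow $w\to *$, and no new relations. Its quiver is acyclic, so its global dimension is finite.

For an $\mathbb L$-graded $S$-module or complex $M$ and $y\in\mathbb L$, write
$$M\langle y\rangle=\bigoplus_{n\in\mathbb Z}M_{y+n\omega}.$$
This is an $R$-module or complex graded by $n$. The subscript $\ge d$ denotes its part with $n\ge d$. Put $u=x_1^{p_1}$ and $v=x_2^{p_2}$, and consider the Čech complex
$$K=\bigl(S[1/u]\oplus S[1/v]\xrightarrow{(1,\,-1)}S[1/uv]\bigr)$$
in cohomological positions $0$ and $1$. Define
$$T_y=K\langle y\rangle_{\ge1},\qquad E=K\langle0\rangle_{\ge0}.$$

**Theorem.** *For every $w\in V$, the complex*
$$\bar T=E\oplus\bigoplus_{y\in V}T_{y-w}$$
*is a tilting object of $\mathrm D^{\mathbb Z}_{\rm Sg}(R)$ with endomorphism algebra $A=C[P_w]$. Moreover, $-\otimes_A^{\mathbf L}\bar T$ is a triangle equivalence $\mathrm D^b(\operatorname{mod}A)\to\mathrm D^{\mathbb Z}_{\rm Sg}(R)$.*

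### Previous proofs

For algebraically closed $k$, the existence of a tilting object with extended canonical endomorphism algebra is the main theorem of Lenzing and de la Peña [LP, Theorem 1]. They credit the first observation, over $\mathbb C$, to Saito and Takahashi. Kajiura, Saito and Takahashi [KST] proved a parallel result for 22 weight systems of hypersurfaces, using lists of matrix factorizations.

The only proof for all weights that I know is that of [LP]. It has four ingredients.

1. The Geigle–Lenzing theory of sheaves on the weighted projective line $\mathbb X$, including its tilting theorem [GL1].
2. The theorems that $R$ is Gorenstein of index $-1$, and that $\operatorname{coh}\mathbb X$ is the quotient of $\operatorname{mod}^{\mathbb Z}R$ by the modules of finite length [GL2, L].
3. Orlov's theorem [O, Theorem 2.5] and the constructions in its proof. These identify $\mathrm D^b(\operatorname{coh}\mathbb X)$ with the perpendicular category of the residue field.
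4. A computation with minimal injective resolutions, showing that the adjoint of this inclusion takes the residue field to a shifted line bundle.

The derived equivalence then follows from Buchweitz's description of the singularity category and the tilting theorem for algebraic triangulated categories. Orlov's theorem has since been reproved by Burke and Stevenson [BS] and, more briefly, by Iyama and Yang [IY]. Substituting these proofs leaves ingredients 1, 2 and 4 in place.

### What is new

The contribution of this note is the proof. We obtain the extra summand $E$ by truncating the complex that defines $T_0$ one degree earlier. The new arrow is then the inclusion $T_0\subset E$, and one formula, (6) below, gives both $C$ and $P_w$. So there is no adjoint to compute.

The tilting conditions can be checked directly on $\bar T$, without constructing any of the equivalences in 1–3. Since $A$ acts on $\bar T$ by chain maps, the derived equivalence is immediate as well. Only basic homological algebra is assumed.

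Some ideas are borrowed. Truncating derived sections, and splitting a perfect complex by the degrees of its generators, come from [O]. The normal forms and the set $V$ come from [GL1], and Lemmas 1 and 2 are elementary forms of the Serre duality and graded factoriality found there. Everything we use is proved below.

## 2. Preliminaries

### Monomials

Put $\ell_i=x_i^{p_i}$. These are the pairwise non-proportional linear forms $u$, $v$, $v-\lambda_iu$, and
$$S=k[u,v][x_1,\dots,x_t]/(x_i^{p_i}-\ell_i:1\le i\le t).$$
Thus $S$ is free over $k[u,v]$ on the monomials $x^a=\prod x_i^{a_i}$ with $0\le a_i<p_i$. In particular, the $x_i$ and the nonzero forms in $u,v$ are non-zero-divisors.

Each $y\in\mathbb L$ has a unique normal form $y=\sum a_i\vec x_i+l(y)c$ with $0\le a_i<p_i$, and
$$S_y=x^a\,k[u,v]_{l(y)}.\tag{1}$$
For example, $\omega=\sum(p_i-1)\vec x_i-2c$. So $R_0=k$ and $R_1=0$.

Let $y,z\in V$ with $(y,z)\ne(0,c)$. Either there is exactly one path from $y$ to $z$ and $l(z-y)=0$, or there is none and $l(z-y)=-1$. The paths from $0$ to $c$, modulo the relations, span a space with basis $u,v$. Hence
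$$e_zCe_y=S_{z-y}\quad\text{and}\quad l(z-y)\ge-1\qquad\text{for all }y,z\in V,\tag{2}$$
and composition of paths is multiplication in $S$.

The homomorphism $\delta\colon\mathbb L\to\mathbb Q$ with $\delta(\vec x_i)=1/p_i$ satisfies $\delta(y)-t<l(y)\le\delta(y)$ and $\delta(\omega)=-\chi>0$. Therefore $S\langle0\rangle=R$, and $l(y+n\omega)\to\infty$ as $n\to\infty$.

Let $p=\operatorname{lcm}(p_i)$ and $m=-p\chi$. Then $p\omega=mc$, so
$$f=u^m,\qquad g=v^m$$
lie in $R_p$. The ring $S$ is a finite $k[f,g]$-module, and hence so is each $S\langle y\rangle$. In particular, $R$ is noetherian.

### Conventions

All $R$-modules are graded, and "degree" refers to this grading. We put $M(n)_j=M_{n+j}$ and $(M^\vee)_j=\operatorname{Hom}_k(M_{-j},k)$. Thus $K\langle y+n\omega\rangle=K\langle y\rangle(n)$.

We work in the derived category of all graded $R$-modules. There we write $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}(X,Y[i])$, and $\operatorname{Hom}^*$ for the collection of these groups. As usual, $\mathrm D^b(\operatorname{mod}^{\mathbb Z}R)$ is identified with the full subcategory of complexes with bounded, finitely generated cohomology.

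Taking a free resolution of $M$ gives two standard formulas for modules:
$$\operatorname{Ext}^i_R(M,N)=\operatorname{Ext}^i_{R[1/h]}(M[1/h],N)\quad\text{if $h\in R$ is homogeneous and invertible on }N,\tag{3}$$
$$\operatorname{Ext}^i_R(M,N^\vee)=\operatorname{Hom}_k(\operatorname{Tor}^R_i(M,N)_0,k).\tag{4}$$
The terms of $K\langle y\rangle$ are sums of the localizations $S\langle y\rangle[1/h]$ with $h\in\{f,g,fg\}$.

### Three lemmas

**Lemma 1.** *We have $H^0K=S$. The module $H=H^1K$ has finite-dimensional components, and $H_y=0$ if $l(y)\ge-1$. The module $J=H\langle0\rangle$ is isomorphic to $R(1)^\vee$. In particular, $J_{\ge0}=k(-1)$.*

*Proof.* Since $S$ is free over $k[u,v]$ on the $x^a$, we have $H^0K=S$, and $H$ has the basis $x^au^{-1-r}v^{-1-s}$ with $r,s\ge0$. This gives the assertions about the components, and shows that $H_\omega$ is one-dimensional.

Put $a_i'=p_i-1-a_i$. Under multiplication $S_y\times H_{\omega-y}\to H_\omega\cong k$, the bases
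$$x^au^rv^s\qquad\text{and}\qquad x^{a'}u^{-1-r}v^{-1-s}\qquad(r,s\ge0,\ r+s=l(y))$$
are dual to each other. Taking $y\in\mathbb Z\omega$ gives the $R$-linear isomorphism $J\cong R(1)^\vee$. ∎

Consequently $H\langle y\rangle$ vanishes in large degrees, and $E$ and all $T_y$ lie in $\mathrm D^b(\operatorname{mod}^{\mathbb Z}R)$. The cohomology of $E$ gives a triangle
$$R\to E\to k(-1)[-1]\to R[1].\tag{5}$$

Call a graded $R$-submodule $I\subset S\langle y\rangle$ *primitive* if no $x_i$, and no nonconstant form in $u,v$, divides all its elements in $S$.

**Lemma 2.** *The module $S\langle y\rangle$ is primitive. If $I\subset S\langle y\rangle$ is primitive, then $I\cdot S\langle-y\rangle$ contains powers of $f$ and of $g$, and $S\langle y\rangle/I$ is finite-dimensional.*

*Proof.* For large $n$, the space $S_{y+n\omega}=x^ak[u,v]_l$ is nonzero, and the multiples of a given nonconstant form make up a proper subspace. Given $i$, we can also choose $n$ so that $a_i=0$. The multiples of $x_i$ in this space are then the multiples of $\ell_i$. This proves the first assertion.

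Let $I$ be primitive. By (1), each homogeneous $r\in I$ is $x^aG$ for a form $G$ in $u,v$. So $r^p=G^p\prod\ell_i^{a_ip/p_i}$ is also such a form. Suppose an irreducible form $\pi$ divides every $r^p$. If $\pi$ is proportional to some $\ell_i$, then $x_i$ divides every $r$. Otherwise $\pi$ divides every $r$. Both are excluded.

Binary forms without a common factor generate an ideal containing powers of $u$ and $v$. Hence $f^q,g^q\in IS$ for some $q$. Taking homogeneous components gives $f^q,g^q\in I\cdot S\langle-y\rangle$. Since $S\langle-y\rangle S\langle y\rangle\subset R$, these powers annihilate the finite $k[f,g]$-module $S\langle y\rangle/I$. ∎

**Lemma 3.** *Let $X$ and $Q$ be bounded complexes, and suppose the terms of $Q$ live in degrees $<d$. For all $y,z\in\mathbb L$ and $n\in\mathbb Z$:*

- (a) $\operatorname{Hom}^*(X,Q)=0$ *if the terms of $X$ live in degrees $\ge d$;*
- (b) $\operatorname{Hom}^*(Q,K\langle z\rangle)=0$;
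- (c) $\operatorname{Hom}^*(K\langle y\rangle,R(n))=0$;
- (d) $\operatorname{Hom}^*(S\langle y\rangle,K\langle z\rangle)=H^*(K)_{z-y}$, *via multiplication.*

*Proof.* Parts (a)–(c) can be checked term by term. For (a), a module living in degrees $\ge d$ has a free resolution generated in degrees $\ge d$. Part (b) follows from (3), because $Q[1/h]=0$ for $h\in\{f,g,fg\}$.

For (c), write $R(n)=N^\vee$, where $N=R(n)^\vee$ vanishes in large degrees. Then $\operatorname{Tor}_i(M[1/h],N)=\operatorname{Tor}_i(M,N[1/h])=0$ for every module $M$, and (4) applies.

For (d), fix $h\in\{f,g,fg\}$ and put $M=S\langle y\rangle[1/h]$. By Lemma 2, we can write $1=\sum r_js_j$ with $r_j\in M$ and $s_j\in S\langle-y\rangle[1/h]$ homogeneous of opposite degrees. For $r\in M$ we have $r=\sum(s_jr)r_j$, with $s_jr\in R[1/h]$. By the dual basis lemma, $M$ is projective over $R[1/h]$.

The same identity shows that every homomorphism $\varphi\colon M\to S\langle z\rangle[1/h]$ is multiplication by a unique element of $S[1/h]_{z-y}$, namely $\sum s_j\varphi(r_j)$. By (3), $\mathbf R\!\operatorname{Hom}(S\langle y\rangle,K\langle z\rangle)$ is therefore the complex $K_{z-y}$. ∎

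## 3. Proof of the theorem

### Step 1. Morphisms in the derived category

For $d\ge d'$ we have
$$\begin{aligned}
\operatorname{Hom}^*(K\langle y\rangle_{\ge d},K\langle z\rangle_{\ge d'})
&\cong\operatorname{Hom}^*(K\langle y\rangle_{\ge d},K\langle z\rangle)\\
&\cong\operatorname{Hom}^*(S\langle y\rangle,K\langle z\rangle)\\
&\cong H^*(K)_{z-y}.
\end{aligned}\tag{6}$$
The first isomorphism is Lemma 3(a). The second is Lemma 3(b), applied to the cones of the two maps
$$K\langle y\rangle_{\ge d}\to K\langle y\rangle\leftarrow S\langle y\rangle.$$
These cones are $K\langle y\rangle/K\langle y\rangle_{\ge d}$ and $H\langle y\rangle[-1]$, and both vanish in large degrees. The third isomorphism is Lemma 3(d). Under (6), an element $s\in S_{z-y}$ corresponds to the chain map given by multiplication by $s$.

By (2) and Lemma 1, for $y,z\in V$ we obtain
$$\operatorname{Hom}^*(T_{y-w},T_{z-w})=e_zCe_y,\qquad
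\operatorname{Hom}^*(T_{y-w},E)=e_wCe_y,\qquad
\operatorname{Hom}^*(E,E)=k.$$
In each case only $\operatorname{Hom}^0$ occurs, and composition is multiplication.

In the remaining direction, $\operatorname{Hom}^*(R,T_y)=0$ for every $y\in\mathbb L$, because $T_y$ vanishes in degree $0$. Also,
$$\operatorname{Hom}^*(k(-1),T_y)=\operatorname{Hom}^*(k(-1),K\langle y\rangle)=0$$
by Lemma 3(a),(b). So (5) gives $\operatorname{Hom}^*(E,T_y)=0$.

Thus, in the derived category, $\operatorname{End}\bar T=C[P_w]$ and $\operatorname{Hom}^i(\bar T,\bar T)=0$ for $i\ne0$.

### Step 2. These groups do not change in the singularity category

We claim that
$$\operatorname{Hom}^*(R(n),\bar T)=0\quad(n>0),\qquad
\operatorname{Hom}^*(\bar T,R(n))=0\quad(n\le0).\tag{7}$$
The first statement holds because $\bar T$ lives in degrees $\ge0$.

For the second, each of the given summands of $\bar T$ is the kernel of a surjection $K\langle y\rangle\to Q$, where $Q$ lives in degrees $\le0$. By Lemma 3(c), it suffices to show that $\operatorname{Hom}^*(Q,R(n))=0$. Lemma 1 gives a triangle
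$$R(n)\to K\langle n\omega\rangle\to R(1-n)^\vee[-1]\to R(n)[1].$$
The functor $\operatorname{Hom}^*(Q,-)$ vanishes on the second term by Lemma 3(b). It vanishes on the third by (4), because $Q_{1-n}=0$. This proves (7).

Let $X$ and $Y$ be cohomological shifts of $\bar T$. Since $R_0=k$, every object of $\mathrm D^b(\operatorname{proj}^{\mathbb Z}R)$ is a bounded complex $F$ of finitely generated free modules. Let $F'\subset F$ be the subcomplex generated by the elements of negative degree. The terms of $F'$ are sums of modules $R(n)$ with $n>0$, and those of $F/F'$ are sums of modules $R(n)$ with $n\le0$. By (7),
$$\text{every morphism }X\to F\text{ factors through }F',\quad\text{and}\quad\operatorname{Hom}^*(F',Y)=0.\tag{8}$$

A morphism $X\to Y$ that vanishes in the quotient factors through some $F$. By (8) it is zero.

Conversely, a morphism $X\to Y$ in the quotient is a fraction $\sigma^{-1}\alpha$, where $\alpha\colon X\to Z$ and there is a triangle
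$$Y\xrightarrow{\sigma}Z\xrightarrow{\beta}F\to Y[1].$$
By (8), $\beta\alpha$ factors through $F'$, and the inclusion $F'\to F$ lifts to $Z$. So there is a morphism $\alpha'\colon X\to F'\to Z$ with $\beta\alpha'=\beta\alpha$. Then $\alpha-\alpha'=\sigma\gamma$ for some $\gamma\colon X\to Y$. As $\alpha'$ vanishes in the quotient, $\sigma^{-1}\alpha=\gamma$ there.

Hence the conclusions of Step 1 hold in $\mathrm D^{\mathbb Z}_{\rm Sg}(R)$.

### Step 3. Generation

Let $\mathcal U\subset\mathrm D^b(\operatorname{mod}^{\mathbb Z}R)$ be the smallest full triangulated subcategory, closed under isomorphism, that contains $E$, the $T_{y-w}$ for $y\in V$, and all $R(n)$. It suffices to show that $\mathcal U$ contains every finitely generated module.

*(i) $\mathcal U$ contains $T_y$ for every $y\in\mathbb L$.* Fix $i$. The cone of $x_i\colon T_{y-\vec x_i}\to T_y$ is $(K/x_iK)\langle y\rangle_{\ge1}$. For $j\ne i$, the element $x_j$ acts invertibly on $K/x_iK$, because $u,v\in(\ell_i,\ell_j)\subset(x_i,x_j)$. So, up to isomorphism, the cone depends only on the class of $y$ in
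$$\mathbb L\Big/\sum_{j\ne i}\mathbb Z\vec x_j\cong\mathbb Z/p_i.$$
Each class contains an element $y=b\vec x_i-w$ with $1\le b\le p_i$. For that element, both $T_{y-\vec x_i}$ and $T_y$ lie in $\mathcal U$. Hence all the cones lie in $\mathcal U$. For arbitrary $y$, it follows that $T_y\in\mathcal U$ if and only if $T_{y-\vec x_i}\in\mathcal U$. Since the $\vec x_i$ generate $\mathbb L$, the claim follows.

*(ii) $\mathcal U$ contains every finite-dimensional module.* We show that it contains each simple module $k(-j)$. For $j=1$, use (5). Next, $T_{-j\omega}\in\mathcal U$ has just two cohomology modules,
$$H^0=R(-j)_{\ge1},\qquad H^1=J(-j)_{\ge1}.$$
If one of them lies in $\mathcal U$, so does the other.

For $j\ge1$, the module $H^0$ is free, so $H^1\in\mathcal U$. The module $H^1$ lives in degrees $1,\dots,j+1$ and is one-dimensional in degree $j+1$. By induction, $k(-j)\in\mathcal U$ for all $j\ge1$.

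For $j\le0$, we now know that $H^1\in\mathcal U$, and therefore $R(-j)/R(-j)_{\ge1}\in\mathcal U$. This quotient lives in degrees $j,\dots,0$ and is one-dimensional in degree $j$. By descending induction, $k(-j)\in\mathcal U$ for all $j\le0$.

*(iii) $\mathcal U$ contains every finitely generated module.* By (i) and (ii), it contains $H^0T_y=S\langle y\rangle_{\ge1}$, and hence $S\langle y\rangle$. By Lemma 2, it contains every primitive submodule of $S\langle y\rangle$.

Every nonzero graded submodule $I\subset R(n)$ is isomorphic to a primitive submodule of some $S\langle y\rangle$: divide by common factors as long as possible. The process stops because each division lowers the $\delta$-degree of a fixed nonzero homogeneous element by at least $1/p$, and this degree stays nonnegative.

So $\mathcal U$ contains every cyclic module $R(n)/I$. Every finitely generated graded module has a finite filtration with cyclic factors, which proves (iii).

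Steps 1–3 show that $\bar T$ is tilting with endomorphism algebra $A=C[P_w]$.

### The equivalence

By Step 1, $A$ acts on $\bar T$ by chain maps, namely multiplications and inclusions. So we have a triangle functor
$$-\otimes_A\bar T\colon\ \mathrm D^b(\operatorname{mod}A)\simeq\mathrm K^b(\operatorname{proj}A)\longrightarrow\mathrm D^{\mathbb Z}_{\rm Sg}(R).$$
By Steps 1 and 2, it is bijective on morphisms between shifts of projective modules. By induction on the lengths of complexes, it is fully faithful. Its essential image is thus a triangulated subcategory containing the summands of $\bar T$. By Step 3, this is the whole category. ∎

**Remark (the other orientation).** In [LP] the new arrow may point either way. To reverse it, replace $E$ by $E'=k[-1]$. Since $E/T_0\cong k$ in the derived category, there is a triangle $E'\to T_0\to E\to E'[1]$. So (7) and generation still hold.

The vanishing of $\operatorname{Hom}^*(E,T_y)$ gives $\operatorname{Hom}^*(E',T_y)=\operatorname{Hom}^*(T_0,T_y)$. Lemma 3(a) gives $\operatorname{Hom}^*(T_y,E')=0$ and $\operatorname{Hom}^*(k,k)=\operatorname{Hom}^*(R,k)=k$. The resulting tilting object therefore has endomorphism algebra $C$ with one new arrow $*\to w$ and no new relations.
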